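# Modulus estimates for homeomorphisms with finite distortion without the Calderón condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every homeomorphism with finite distortion in $\mathbb R^n$, $n\ge3$, is a lower $Q$-homeomorphism and a ring $Q^{n-1}$-homeomorphism, where $Q$ is a dilatation that does not exceed the outer one. Thus the Calderón condition in the theorem of Kovtonyuk, Ryazanov, Salimov and Sevost'yanov can be omitted. We also determine when the stronger estimates with the inner dilatation $K_I$ hold. For convex $\varphi$, they hold throughout the Orlicz–Sobolev class $W^{1,\varphi}_{\rm loc}$ if and only if $\int_1^\infty\varphi(t)t^{-n}dt=\infty$. They hold for all homeomorphisms with finite distortion and $K_I\in L^q_{\rm loc}$ if and only if $q\ge 2(n-1)/(n-2)$. The same exponent is the exact threshold for the Sobolev regularity of the inverse mapping.

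**Contents**

1. Introduction
2. Preliminaries
3. The Stokes property
4. Mappings on almost all spheres
5. Lower and ring $Q$-homeomorphisms
6. On the inverse mappings
7. The local and boundary behavior
8. Some examples

## 1. Introduction

Much of the local and boundary theory of mappings rests on modulus estimates for the images of concentric spheres and of the paths joining them. The homeomorphisms satisfying these estimates are the lower and ring $Q$-homeomorphisms of [MRSY]. In the plane, every homeomorphism with finite distortion belongs to both classes, see [KPR], [LSS]. Here we find the exact counterpart of this fact in space.

Throughout, $D$ and $D'$ are domains in $\mathbb R^n$, $n\ge3$. A homeomorphism $f:D\to D'$ has **finite distortion** if $f\in W^{1,1}_{\rm loc}$ and, at a.e. point, either $J_f>0$ or $f'=0$. Given an increasing function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$, it belongs to the **Orlicz–Sobolev class** $W^{1,\varphi}_{\rm loc}$ if also $\varphi(|\nabla f|)\in L^1_{\rm loc}$.

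Let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of a matrix $A$, and put $P_j(A)=\lambda_1\cdots\lambda_j$, $P_0=1$. The number $P_j(A)$ is comparable with the largest absolute value of a minor of order $j$. For an $n\times n$ matrix with $J=\det A>0$, set
$$K_O=\frac{\lambda_1^n}{J},\qquad K_I=\frac{J}{\lambda_n^n},\qquad K_*=\frac{P_{n-2}^{\,n/(n-2)}}{J}.$$
These are the **outer**, the **inner** and an **intermediate dilatation**, cf. [IM]. The dilatations of $f$ at $x$ are those of $f'(x)$ if $J_f(x)>0$, and are equal to $1$ otherwise. We have
$$1\le K_I^{1/(n-1)}\le K_*\le\min\{K_O,\ K_I^{2/(n-2)}\},\tag{1.1}$$
see Lemma 2.1. For $n=3$, $K_*=K_O$.

Kovtonyuk, Ryazanov, Salimov and Sevost'yanov proved in [KRSS, Theorem 9.1] that a homeomorphism with finite distortion in $W^{1,\varphi}_{\rm loc}$ is a lower $K_O$-homeomorphism, and hence a ring $K_O^{n-1}$-homeomorphism, under the Calderón condition
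$$\int_1^\infty\Big[\frac t{\varphi(t)}\Big]^{\frac1{n-2}}dt<\infty.\tag{1.2}$$
Kovtonyuk and Ryazanov [KR] replaced $K_O$ by $K_I^{1/(n-1)}$. Condition (1.2) is still used in recent work, see, e.g., [KS]. It forces $\varphi(t)\ge t^{n-1}$ for large $t$, as one sees by integrating over $(t/2,t)$.

The critical class $W^{1,n-1}_{\rm loc}$ was reached after Csörnyei, Hencl and Malý [CHM] established the Lusin property on almost all hyperplanes and the regularity of the inverse in this class, see also [MP]. Capacity and modulus inequalities in it are due to Tengvall [T] and Vodop'yanov [Vo], who also allow branching, and to Afanas'eva, Ryazanov and Salimov [ARS]. Hencl and Tengvall [HT] showed that $W^{1,n-1}$ is the borderline Sobolev class for such capacity inequalities. Hencl [H] showed that it is also sharp for the regularity of the inverse. As far as we know, all previous positive results require $f\in W^{1,n-1}_{\rm loc}$, directly or through a condition such as $K_O\in L^{n-1}_{\rm loc}$.

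We show that **every** homeomorphism with finite distortion is a lower $K_*$-homeomorphism and a ring $K_*^{n-1}$-homeomorphism (Theorem 5.1). The estimates with $K_I$ hold (Theorem 5.2) if $f\in W^{1,\varphi}_{\rm loc}$ with a convex $\varphi$ satisfying
$$\int_1^\infty\frac{\varphi(t)}{t^n}\,dt=\infty,\tag{1.3}$$
for instance if $\varphi(t)=t^{n-1}/\log t$ for large $t$. They also hold if
$$K_I\in L^{q_n}_{\rm loc},\qquad q_n=\frac{2(n-1)}{n-2}.\tag{1.4}$$
Under (1.4) we obtain $f^{-1}\in W^{1,n}_{\rm loc}$ (Theorem 6.1). Note that $q_n\to2$ as $n\to\infty$, whereas the reduction to $W^{1,n-1}_{\rm loc}$ through $K_O\le K_I^{n-1}$ needs the exponent $(n-1)^2$. Section 8 shows that neither (1.3) nor the exponent $q_n$ can be improved.

The proof reverses the order of [KRSS]. We first show that suitable functions of $|f^{-1}-x_0|$ are Sobolev functions, and the Lusin property on spheres comes out as a consequence. The use of the degree for differentiating the inverse is known, see [CHM], [HKM]. The sources of our other tools are indicated where they are used.

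## 2. Preliminaries

We normalize $H^{n-1}$ so that it agrees with surface area. The **modulus** $M(\Sigma)$ of a family of hypersurfaces is the infimum of $\int\varrho^n$ over Borel functions $\varrho\ge0$ with $\int_S\varrho^{n-1}dH^{n-1}\ge1$ for all $S\in\Sigma$. For paths, the condition is $\int_\gamma\varrho\,ds\ge1$ for all locally rectifiable $\gamma$ in the family. By $\Delta(E,F;D')$ we denote the family of paths joining $E$ and $F$ in $D'$.

Given $x_0$, put $D_r=D\cap S(x_0,r)$. A homeomorphism $f:D\to D'$ is a **lower $Q$-homeomorphism at** $x_0\in\overline D$ if
$$M(\{f(D_r):r_1<r<r_2\})\ge\int_{r_1}^{r_2}\Big(\int_{D_r}Q^{n-1}dH^{n-1}\Big)^{-\frac1{n-1}}dr\tag{2.1}$$
whenever $0<r_1<r_2<\sup_D|x-x_0|$. By [MRSY, Theorem 9.2], this is equivalent to the original definition. It is a **ring $Q$-homeomorphism at** $x_0$ if
$$M(\Delta(fD_{r_1},fD_{r_2};D'))\le\int_{D\cap\{r_1<|x-x_0|<r_2\}}Q(x)\,\eta^n(|x-x_0|)\,dx\tag{2.2}$$
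for every measurable $\eta\ge0$ with $\int_{r_1}^{r_2}\eta=1$. At inner points, (2.2) is usually required only for $r_2<\operatorname{dist}(x_0,\partial D)$. We prove it for all radii, and our examples violate it for arbitrarily small ones.

We use five known facts. Derivatives are always taken to be Borel functions.

**Proposition 2.1** ([Fe, 3.1.4, 3.1.16]). *If $u\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^N)$, then almost all of $\Omega$ is covered by disjoint Borel sets $F_i$ on which $u=u_i$ and $u'=u_i'$ for some $C^1$ mappings $u_i$.*

For a homeomorphism $f$ with finite distortion, put $D_+=\{J_f>0\}\cap\bigcup F_i$. Then $f'=0$ a.e. outside $D_+$, and the area formula gives
$$\int_{D_+}g(f(x))J_f(x)\,dx=\int_{f(D_+)}g(y)\,dy\tag{2.3}$$
for Borel $g\ge0$. In particular, $J_f\in L^1_{\rm loc}$.

**Proposition 2.2** (Lipschitz truncation, [AF], [EG, 6.6.3]). *If $v\in W^{1,1}(\mathbb R^m,\mathbb R^N)$ and $\lambda>0$, then there is a $c\lambda$-Lipschitz mapping $v_\lambda$ with*
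$$|\{v\ne v_\lambda\}|\le\frac c\lambda\int_{\{|v'|>\lambda\}}|v'|,\qquad c=c(m,N).$$

**Proposition 2.3** (isoperimetric inequality, [Fe, 4.2.10]). *Let $T$ be an integer rectifiable $(k-1)$-current with compact support in $\mathbb R^k$, $k\ge2$, and $\partial T=0$. Then $T$ bounds a current of mass at most $c_k\mathbf M(T)^{k/(k-1)}$. In particular,*
$$|T(y_1\,dy_2\wedge\dots\wedge dy_k)|\le c_k\mathbf M(T)^{k/(k-1)}.$$

**Proposition 2.4** (Federer's coarea formula, see [MSZ, Theorem 1.1]). *If $w\in W^{1,1}_{\rm loc}(D')$ is continuous and $g\ge0$ is Borel, then*
$$\int_{D'}g\,|\nabla w|=\int_{\mathbb R}\int_{\{w=t\}}g\,dH^{n-1}dt.$$

**Proposition 2.5** ([Fu], [Va, §28]). *Let $g\in W^{1,n}_{\rm loc}(D',\mathbb R^N)$ be continuous. For all locally rectifiable paths $\gamma$ outside a family of modulus zero, $g\circ\gamma$ is locally absolutely continuous and $|(g\circ\gamma)'|\le\|g'\|\circ\gamma$ a.e. in the arc length parameter.*

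The role of $K_*$ is explained by the following lemma.

**Lemma 2.1.** *If $J=\det A>0$, then (1.1) holds and*
$$P_j\le J+K_I\quad(1\le j\le n-1),\qquad P_j^{(j+1)/j}\le J+K_*^{n-1}\quad(1\le j\le n-2).\tag{2.4}$$

*Proof.* The geometric means $P_j^{1/j}$ decrease in $j$, and $K_I^{1/(n-1)}=P_{n-1}^{n/(n-1)}/J$. Moreover,
$$\lambda_{n-1}\lambda_n=J^{2/n}K_*^{-(n-2)/n}.$$
These facts give (1.1). Next, $P_j\le J\lambda_n^{j-n}=J^{j/n}K_I^{(n-j)/n}\le J+K_I$.

For $j\le n-2$ we have $P_j\le J(\lambda_{n-1}\lambda_n)^{-(n-j)/2}$. Therefore
$$P_j^{\frac{j+1}j}\le J^{\frac{j+1}n}\big(K_*^{e_j}\big)^{\frac{n-j-1}n},\qquad e_j=\frac{n-2}2\Big(1+\frac n{j(n-1-j)}\Big).$$
Since $j(n-1-j)\ge n-2$, we have $e_j\le n-1$, and Young's inequality applies. ∎

## 3. The Stokes property

Let $\Omega$ be an oriented smooth $m$-manifold, $m\ge2$, and let $u\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^N)$ be continuous. Put $\bar u(x)=(x,u(x))$. Pull-backs are computed with the pointwise derivative.

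We say that $u$ has the **Stokes property** if all minors of $u'$ are locally integrable and
$$\int_\Omega\bar u^*d\kappa=0\tag{3.1}$$
for every smooth $(m-1)$-form $\kappa$ on $\Omega\times\mathbb R^N$ vanishing outside $E\times\mathbb R^N$ for some compact $E\subset\Omega$. In the language of [GMS], the graph of $u$ has no boundary. The property is local, so in this section $\Omega$ is an open subset of $\mathbb R^m$.

The first criterion is an analogue of the known Orlicz conditions for integration by parts against a Jacobian, cf. [KKMOZ], [GIOV].

**Lemma 3.1.** *Let all minors of $u'$ be locally integrable. Suppose that $\varphi(|u'|)\in L^1_{\rm loc}$ for a convex increasing $\varphi$ with $\varphi(0)=0$ and $\int_1^\infty\varphi(t)t^{-m-1}dt=\infty$. Then $u$ has the Stokes property.*

*Proof.* Let $v=\psi u$, where $\psi\in C_0^\infty(\Omega)$, $0\le\psi\le1$, and $\psi=1$ near $E$. By convexity, $\varphi(|v'|/2)\in L^1$. Put $b(\lambda)=\int_{\{|v'|>\lambda\}}|v'|$. We claim that
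$$\liminf_{\lambda\to\infty}\lambda^{m-1}b(\lambda)=0.$$
Otherwise $b(\lambda)\ge c\lambda^{1-m}$ for $\lambda\ge\lambda_0$, with $c>0$. The function $a(t)=\varphi(t/2)/t$ is continuous and nondecreasing. By Fubini's theorem,
$$\int\varphi(|v'|/2)\ge\int_{\lambda_0}^\infty b\,da\ge c(m-1)\int_{\lambda_0}^\infty\frac{a(t)-a(\lambda_0)}{t^m}\,dt=\infty,$$
a contradiction.

Thus the sets $Z_\lambda=\{v\ne v_\lambda\}$ of Proposition 2.2 satisfy $\lambda^m|Z_\lambda|\to0$ along a sequence $\lambda\to\infty$. Since $u$ is bounded on $E$, we may assume that $\kappa$ has compact support. Identity (3.1) holds for the Lipschitz mapping $v_\lambda$, and $v'=v_\lambda'$ a.e. outside $Z_\lambda$. Hence
$$\Big|\int\bar u^*d\kappa\Big|\le C\int_{E\cap Z_\lambda}\Big(\lambda^m+\sum_{j=0}^mP_j(u')\Big)\to0.\qquad∎$$

The second criterion does not require $u'\in L^{m-1}$. It iterates the isoperimetric argument of Müller, Qi and Yan [MQY]. For conditions of this kind on minors, see also [GMS], [GIOV].

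**Lemma 3.2.** *Let $1\le k\le m$ and $P_j(u')\in L^{(j+1)/j}_{\rm loc}$ for $1\le j\le k-1$. Then*
$$d(\bar u^*\kappa)=\bar u^*d\kappa\tag{3.2}$$
*in the sense of distributions for every smooth $(k-1)$-form $\kappa$ on $\Omega\times\mathbb R^N$. In particular, if $k=m$, then $u$ has the Stokes property.*

*Proof.* We use induction on $k$, for all $m$ and $N$ at once. The case $k=1$ is the chain rule. Let $k\ge2$. The minors of order $k$ are locally integrable because $P_k\le P_{k-1}^{k/(k-1)}$.

It suffices to take $\kappa=g_1\,dg_2\wedge\dots\wedge dg_k$ with smooth $g_i$. The mapping $v=(g_1,\dots,g_k)\circ\bar u$ satisfies the hypotheses of the lemma, since locally $P_j(v')\le C\sum_{i\le j}P_i(u')$. We must show that
$$d\alpha=dv_1\wedge\dots\wedge dv_k,\qquad\text{where }\alpha=v_1\,dv_2\wedge\dots\wedge dv_k.$$
Each component of this identity involves only $k$ of the variables. By Fubini's theorem we may therefore assume that $m=k$.

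Let $F$ be one of the sets of Proposition 2.1 for $v$, and let $w$ be the corresponding $C^1$ mapping. Put
$$\beta=w_1\,dw_2\wedge\dots\wedge dw_k,\qquad G=\chi_{\Omega\setminus F}\,\big(P_{k-1}(v')+P_{k-1}(w')\big)\in L^{k/(k-1)}_{\rm loc}.$$
Fix $x\in\Omega$. For a.e. $r<\operatorname{dist}(x,\partial\Omega)$, the formula
$$T_r(\omega)=\int_{S(x,r)}(v^*\omega-w^*\omega)$$
defines a current in $\mathbb R^k$ with compact support and mass at most $\int_{S(x,r)}G$. It is integer rectifiable by Proposition 2.1.

Let $\tau$ be a smooth $(k-2)$-form on $\mathbb R^k$. By the induction hypothesis, $v^*d\tau=d(v^*\tau)$ is closed, and so is $w^*d\tau$. Testing with functions of $|\cdot-x|$ gives $T_r(d\tau)=0$ for a.e. $r$. Taking a countable dense family of forms $\tau$, we get $\partial T_r=0$ for a.e. $r$. Proposition 2.3 and Hölder's inequality now yield
$$\Big|\int_{S(x,r)}(\alpha-\beta)\Big|\le c\Big(\int_{S(x,r)}G\Big)^{\frac k{k-1}}\le c\,r\int_{S(x,r)}G^{\frac k{k-1}}.$$

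Regard $\mu=d(\alpha-\beta)$ as a scalar distribution, and let $\phi_\varepsilon(|\cdot|)$ be a standard radial mollifier. Then
$$|\mu*\phi_\varepsilon(x)|=\Big|\int_0^\varepsilon\phi_\varepsilon'(r)\int_{S(x,r)}(\alpha-\beta)\,dr\Big|\le c\,\varepsilon^{-k}\int_{B(x,\varepsilon)}G^{\frac k{k-1}}.$$
Letting $\varepsilon\to0$, we see that $\mu$ is a function with $|\mu|\le cG^{k/(k-1)}$. Since $d\beta=J_w\,dx$, the distribution $d\alpha$ is locally integrable and equals $J_w\,dx=J_v\,dx$ a.e. on $F$. The sets $F$ cover almost all of $\Omega$, which proves (3.2). ∎

## 4. Mappings on almost all spheres

In this section $f:D\to D'$ is a homeomorphism with finite distortion and $x_0\in\mathbb R^n$ is arbitrary. Put
$$E_r=f(D\cap B(x_0,r)),\qquad\nu(x)=\frac{x-x_0}{|x-x_0|}.$$
We orient $D_r$ by $\nu$. Let $\sigma=\pm1$ be the topological orientation of $f$.

A radius $r$ is called **regular** if the following conditions hold:

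1. $f(D_r)$ has Lebesgue measure zero.
2. $f|_{D_r}\in W^{1,1}_{\rm loc}$, and its differential is a.e. the restriction of $f'$ to the tangent space.
3. $f|_{D_r}$ has the Stokes property.

**Lemma 4.1.** *Almost every $r$ with $K_*\in L^{n-1}_{\rm loc}(D_r)$ is regular. If $f\in W^{1,\varphi}_{\rm loc}$ with a convex $\varphi$ satisfying (1.3), then almost every $r$ with $K_I\in L^1_{\rm loc}(D_r)$ is regular.*

*Proof.* The sets $f(D_r)$ are disjoint, so condition 1 fails for at most countably many $r$. By Fubini's theorem, for a.e. $r$ condition 2 holds, $J_f\in L^1_{\rm loc}(D_r)$, and $f'=0$ a.e. on $D_r\setminus D_+$.

The first assertion now follows from (2.4) and Lemma 3.2, applied in charts with $k=m=n-1$.

In the second case, $\varphi(|\nabla f|)\in L^1_{\rm loc}(D_r)$ for a.e. $r$, and the minors are locally integrable on $D_r$ by (2.4). Lemma 3.1 applies in charts, because (1.3) is preserved when $\varphi(t)$ is replaced by $\varphi(ct)$. ∎

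**Lemma 4.2.** *If $r$ is regular and $\omega$ is a smooth $(n-1)$-form with compact support in $D'$, then*
$$\int_{E_r}d\omega=\sigma\int_{D_r}f^*\omega.\tag{4.1}$$

*Proof.* By a partition of unity, it suffices to consider forms supported in a ball $V\Subset D'$. The current $T(\omega)=\int_{D_r}f^*\omega$ has finite mass in $V$, and $\partial T=0$ in $V$ by the Stokes property. A curl-free vector measure in a ball is the gradient of a locally integrable function. Hence $T(\omega)=\int\theta\,d\omega$ for some $\theta\in L^1_{\rm loc}(V)$.

We must show that $\theta-\sigma\chi_{E_r}$ is constant a.e. in $V$. The set $f(D_r)$ is relatively closed and has measure zero. It is therefore enough to prove that
$$\int\theta g=\sigma\int_{E_r}g\quad\text{for all }g\in C_0^\infty(V\setminus f(D_r))\text{ with }\int g=0.\tag{4.2}$$

Choose $\omega$ with compact support in $V$ and $d\omega=g\,dy$. Take a ball $V'$ with $V\Subset V'\Subset D'$, and put $U=f^{-1}(V')$. Let $\tilde f$ be a smooth mapping such that $\sup_{\overline U}|\tilde f-f|$ is less than both $\operatorname{dist}(V,\partial V')$ and $\operatorname{dist}(\operatorname{supp}g,f(D_r\cap\overline U))$.

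Set $H_t(x,y)=(1-t)y+t\tilde f(x)$. On $(D_r\cap U)\times\mathbb R^n$, the homotopy formula reads
$$H_1^*\omega-H_0^*\omega=d\kappa+\kappa_1,\qquad\kappa=\int_0^1\iota_{\partial_t}H^*\omega\,dt,\quad\kappa_1=\int_0^1\iota_{\partial_t}H^*d\omega\,dt.$$
By the choice of $\tilde f$, the form $\kappa_1$ vanishes on the graph of $f$. The form $\kappa$ vanishes near the part of the graph lying outside some compact subset of $D_r\cap U$. After multiplying $\kappa$ by a cutoff function of $x$, we may apply (3.1) and obtain $T(\omega)=\int_{D_r\cap U}\tilde f^*\omega$.

The restriction of $\tilde f^*\omega$ to $U$ has compact support. With $W=U\cap B(x_0,r)$, the classical Stokes and degree formulas give
$$T(\omega)=\int_Wg(\tilde f)J_{\tilde f}=\int g(y)\deg(\tilde f,W,y)\,dy.$$
The linear homotopy between $f$ and $\tilde f$ avoids $\operatorname{supp}g$ on $\partial W$. Thus on $\operatorname{supp}g$ the degree equals $\deg(f,W,\cdot)=\sigma\chi_{E_r}$. This proves (4.2). ∎

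**Lemma 4.3.** *Let $\eta\ge0$ be an integrable Borel function on $(0,\infty)$ which vanishes a.e. outside the set of regular radii. Suppose that $K_I\,\eta^n(|x-x_0|)\in L^1_{\rm loc}(D)$. Then the continuous function*
$$w(y)=\int_0^{|f^{-1}(y)-x_0|}\eta(r)\,dr$$
*belongs to $W^{1,n}_{\rm loc}(D')$. Its gradient vanishes a.e. outside $f(D_+)$ and is given on $f(D_+)$ by*
$$\nabla w(f(x))=\sigma\,\eta(|x-x_0|)\,\big(f'(x)^{-1}\big)^T\nu(x).\tag{4.3}$$
*Consequently,*
$$\int_{D'}|\nabla w|^n\le\int_DK_I\,\eta^n(|x-x_0|)\,dx.\tag{4.4}$$

*Proof.* We have $w=\int_0^\infty\eta(r)(1-\chi_{E_r})\,dr$. Let $\xi\in C_0^\infty(D',\mathbb R^n)$. Applying (4.1) to $\omega=\iota_\xi dy$ and integrating in $r$, we get
$$\int_{D'}w\operatorname{div}\xi=-\sigma\int_D\eta(|x-x_0|)\;\xi(f(x))\cdot\big(\operatorname{cof}f'(x)\big)\nu(x)\,dx.$$
Fubini's theorem is applicable since $\eta P_{n-1}(f')=\eta K_I^{1/n}J_f^{(n-1)/n}\in L^1_{\rm loc}$.

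The cofactor matrix vanishes a.e. outside $D_+$ and equals $J_f\,((f')^{-1})^T$ on $D_+$. Hence (2.3) shows that $w\in W^{1,1}_{\rm loc}$ with the stated gradient. Finally, $|\nabla w|^n\circ f\cdot J_f\le K_I\eta^n$ on $D_+$. Another application of (2.3) gives the local integrability of $|\nabla w|^n$ and (4.4). ∎

## 5. Lower and ring $Q$-homeomorphisms

The main results of the paper are the following two statements.

**Theorem 5.1.** *Every homeomorphism $f:D\to D'$ with finite distortion is a lower $K_*$-homeomorphism and a ring $K_*^{n-1}$-homeomorphism at every point $x_0\in\overline D$.*

**Theorem 5.2.** *Let $f:D\to D'$ be a homeomorphism with finite distortion satisfying one of the following conditions:*

*(a) $f\in W^{1,\varphi}_{\rm loc}$ for a convex $\varphi$ satisfying (1.3);*

*(b) $K_*\in L^{n-1}_{\rm loc}$, which holds, in particular, under (1.4).*

*Then $f$ is a lower $K_I^{1/(n-1)}$-homeomorphism and a ring $K_I$-homeomorphism at every point $x_0\in\overline D$.*

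*Proof of Theorems 5.1 and 5.2.* Put $K=K_*^{n-1}$ in the first theorem and $K=K_I$ in the second, and let
$$k(r)=\int_{D_r}K\,dH^{n-1}.$$
In both cases $K\ge K_I$. By Lemma 4.1, almost every $r$ with $k(r)<\infty$ is regular. Hence Lemma 4.3 applies to every integrable $\eta\ge0$ with $\int k\eta^n<\infty$, and gives
$$\int_{D'}|\nabla w|^n\le\int k\eta^n\,dr.\tag{5.1}$$

To prove (2.2) with $Q=K$, we may assume that its right-hand side is finite and that $\eta$ is Borel. Extend $\eta$ by zero outside $(r_1,r_2)$. Then $w=0$ on $f(D_{r_1})$ and $w=1$ on $f(D_{r_2})$. By Proposition 2.5, $|\nabla w|$ is admissible for almost all paths joining these sets. So (2.2) follows from (5.1).

To prove (2.1) with $Q=K^{1/(n-1)}$, take $\eta=\min\{N,k^{-1/(n-1)}\}$ on $(r_1,r_2)$ and $\eta=0$ elsewhere. Put $I=\int\eta$. Then $\int k\eta^n\le I$, and we may assume that $I>0$.

For each $t\in(0,I)$, the level set $\{w=t\}$ contains $f(D_r)$ for some $r\in(r_1,r_2)$. If $\varrho$ is admissible for these surfaces, then Proposition 2.4, Hölder's inequality and (5.1) give
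$$I\le\int_{D'}\varrho^{n-1}|\nabla w|\le\Big(\int\varrho^n\Big)^{\frac{n-1}n}I^{\frac1n}.$$
Thus $\int\varrho^n\ge I$, and it remains to let $N\to\infty$. ∎

By (1.1), we obtain in particular the conclusion of [KRSS] with no Orlicz hypothesis.

**Corollary 5.1.** *Every homeomorphism with finite distortion is a lower $K_O$-homeomorphism, a ring $K_O^{n-1}$-homeomorphism and a ring $K_I^{q_n}$-homeomorphism at every point of $\overline D$.*

**Corollary 5.2.** *In the notation of the preceding proof, $f$ has the Lusin $(N)$-property with respect to $H^{n-1}$ on $D_r$ for a.e. $r$ with $k(r)<\infty$.*

*Proof.* Take $w$ from the proof of (2.1). Since $\nabla w=0$ a.e. outside $f(D_+)$, Proposition 2.4 gives $H^{n-1}(\{w=t\}\setminus f(D_+))=0$ for a.e. $t$. The function $r\mapsto\int_0^r\eta$ pushes $\eta\,dr$ forward to Lebesgue measure on $[0,I]$. Hence $H^{n-1}(f(D_r\setminus D_+))=0$ for a.e. $r$ with $\eta(r)>0$. On each of countably many pieces of $D_+$, $f$ coincides with a $C^1$ mapping. ∎

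**Remark 5.1.** Section 13 of [KRSS] asserts that homeomorphisms $(x,y)\mapsto(x,y+u(x))$ of class $W^{1,n-1}_{\rm loc}$ can fail the $(N)$-property on the hyperplanes $y=\mathrm{const}$. This is incorrect: the graph mapping of a continuous Sobolev function has the $(N)$-property by [MSZ, Theorem 1.2], see also [CHM]. We do not use that section.

## 6. On the inverse mappings

**Theorem 6.1.** *Let $f$ satisfy the hypotheses of Theorem 5.2 and let $K_I\in L^1_{\rm loc}$, which is automatic in case (b). Then $g=f^{-1}\in W^{1,n}_{\rm loc}(D')$, the mapping $f$ is differentiable a.e., and*
$$\int_{D'}\|g'\|^n=\int_DK_I.\tag{6.1}$$
*Moreover, for every family $\Gamma$ of paths in $D$ and every $\varrho$ admissible for $\Gamma$,*
$$M(f\Gamma)\le\int_DK_I\,\varrho^n.\tag{6.2}$$

*Proof.* By Lemma 4.1, almost all radii are regular, whatever the center $x_0$. Lemma 4.3 with $\eta(r)=2r\chi_{(0,N)}(r)$ and arbitrary $N$ shows that $|g-x_0|^2\in W^{1,n}_{\rm loc}$.

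Since $2g_i-1=|g|^2-|g-e_i|^2$, we get $g\in W^{1,n}_{\rm loc}$. By (4.3), $g'=\sigma(f')^{-1}\circ g$ a.e. on $f(D_+)$ and $g'=0$ a.e. elsewhere. Hence, by (2.3),
$$\int_{D'}\varrho^n(g)\,\|g'\|^n=\int_{D_+}K_I\,\varrho^n.\tag{6.3}$$
By Proposition 2.5, $\varrho(g)\|g'\|$ is admissible for almost all paths of $f\Gamma$. This gives (6.2).

A homeomorphism in $W^{1,n}_{\rm loc}$ is differentiable a.e. and has the $(N)$-property, see [HK]. By the area formula, a.e. $x\in D$ is then the image of a point at which $g$ is differentiable with nonzero Jacobian. So $f$ is differentiable with $J_f\ne0$ a.e. Thus $|D\setminus D_+|=0$, and (6.3) with $\varrho=1$ gives (6.1). ∎

**Remark 6.1.** Condition (1.4) does not imply $f\in W^{1,n-1}_{\rm loc}$ in general. For $n\ge5$ and $q_n<1/(1-a)\le n-1$, an example is $f(x)=(|x_1|^a\operatorname{sgn}x_1,x_2,\dots,x_n)$.

## 7. The local and boundary behavior

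In this section $f:D\to D'$ is any homeomorphism with finite distortion and $K=K_*^{n-1}$. Under the hypotheses of Theorem 5.2, one may take $K=K_I$ instead.

Theorems 10.1 and 12.1 of [KRSS] are obtained by applying general results on ring and lower $Q$-homeomorphisms, see [RS] and [MRSY, Chapter 7 and Theorem 9.8]. By Section 5, the same results now give the following statements without condition (1.2).

**Corollary 7.1.** *Suppose that $\overline{\mathbb R^n}\setminus D'$ has chordal diameter at least $\delta>0$. Let $x_0\in D$ and $|x-x_0|<\varepsilon_0<\operatorname{dist}(x_0,\partial D)$. Then the chordal distance between $f(x)$ and $f(x_0)$ is at most*
$$\frac{\alpha_n}{\delta}\exp\Big\{-\int_{|x-x_0|}^{\varepsilon_0}\frac{dr}{r\,\bar k(r)^{1/(n-1)}}\Big\},$$
*where $\bar k(r)$ is the mean of $K$ over $S(x_0,r)$ and $\alpha_n$ depends only on $n$.*

**Corollary 7.2.** *Let $D$ and $D'$ be bounded, let $D$ be locally connected on $\partial D$, and let $\partial D'$ be weakly flat in the sense of [MRSY]. Suppose that for every $x_0\in\partial D$ there is $\varepsilon_0<\sup_D|x-x_0|$ with*
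$$\int_0^{\varepsilon_0}\Big(\int_{D_r}K\,dH^{n-1}\Big)^{-\frac1{n-1}}dr=\infty.$$
*Then $f$ extends to a homeomorphism of $\overline D$ onto $\overline{D'}$.*

## 8. Some examples

Here $m=n-1$, points are written as $x=(y,z)\in\mathbb R^m\times\mathbb R$, and $D=(-1,1)^m\times(0,1)$. The letter $c$ denotes positive constants depending only on $n$.

**Theorem 8.1.** *There are homeomorphisms $f_1,f_2$ of $D$ with finite distortion such that:*

*(a) $K_I(\cdot,f_1)\in L^1(D)$, and $f_1\in W^{1,\varphi}$ for every increasing $\varphi$ with $\int_1^\infty\varphi(t)t^{-n}dt<\infty$;*

*(b) $K_I(\cdot,f_2)\in L^q(D)$ for all $q<q_n$, while $K_O(\cdot,f_2)\in L^s(D)$ and $f_2\in W^{1,s}(D)$ for all $1\le s<n-1$;*

*(c) for $i=1,2$, $f_i^{-1}\notin W^{1,1}_{\rm loc}$, and there is no $Q\in L^1_{\rm loc}(D)$ for which $f_i$ is a ring $Q$-homeomorphism at all points of $D$.*

At an inner point, a lower $Q$-homeomorphism is a ring $Q^{n-1}$-homeomorphism [KRSS, Corollary 8.1]. So the lower estimates fail for these mappings as well.

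**Corollary 8.1.** *For convex $\varphi$, the conclusion of Theorem 5.2 holds for all homeomorphisms with finite distortion in $W^{1,\varphi}_{\rm loc}$ if and only if (1.3) holds. It holds for all homeomorphisms with finite distortion and $K_I\in L^q_{\rm loc}$ if and only if $q\ge q_n$. The inverses of all the latter belong to $W^{1,1}_{\rm loc}$ if and only if $q\ge q_n$.*

**Corollary 8.2.** *Let $a,b\ge0$. Every homeomorphism with finite distortion is a ring $K_O^aK_I^b$-homeomorphism if and only if $2a+(n-2)b\ge2(n-1)$.*

Indeed, with $s=a+(n-2)b/2$, (1.1) gives $K_*^s\le K_O^aK_I^b\le\max\{K_O,K_I^{2/(n-2)}\}^s$. If $s\ge n-1$, apply Theorem 5.1. If $s<n-1$, the right-hand side is integrable for $f_2$.

The mapping $f_1$ is a variant of Ponomarev's construction [Po], and related examples appear in [H], [HT]. The mapping $f_2$ is obtained from it by repeated local replacement, as in convex integration, cf. [MS]. The replacement is provided by the next lemma. It makes the two smallest singular values comparable outside a set which is negligible for the integrals of $K_O^s$, $s<n-1$.

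**Lemma 8.1.** *Let $\det A>0$ and $0<\varepsilon<1$. There are a unit cube $U$, possibly rotated, a bi-Lipschitz homeomorphism $\Phi$ of $\overline U$ fixing $\partial U$ pointwise, and an open set $Y\subset U$ on which $\Phi$ is $C^1$, with the following properties. The Jacobian of $\Phi$ is positive on $Y$ and a.e. in $U$, and*
$$K_O(A\Phi')\le c\,\varepsilon^{-n}K_O(A)\quad\text{a.e. in }U,\tag{8.1}$$
$$K_I(A\Phi')\le c\,\varepsilon^{-n}K_O(A)^{(n-2)/2}\quad\text{a.e. in }U\setminus Y,\tag{8.2}$$
$$\int_YK_O(A\Phi')^s\le c\,\varepsilon^{m-s}K_O(A)^s\quad\text{for }0\le s\le m.\tag{8.3}$$

*Proof.* Write $y=(\xi,t)\in\mathbb R^{n-2}\times\mathbb R$ and put
$$\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-2}),\qquad\mu=\sqrt{\lambda_{n-1}\lambda_n},\qquad\tau=\lambda_{n-1}-\lambda_n.$$
The matrix $\begin{pmatrix}\mu&0\\\tau&\mu\end{pmatrix}$ has singular values $\lambda_{n-1},\lambda_n$. After orthogonal changes of coordinates we may therefore assume that
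$$A(\xi,t,z)=(\Lambda\xi,\ \mu t,\ \mu z+\tau t),\qquad U=(0,1)^n.$$

*A periodic function.* Choose $\xi_1,\dots,\xi_L$ so that the open unit balls centered at the points of $\xi_i+5\mathbb Z^{n-2}$ cover $\mathbb R^{n-2}$. Consider the open unit balls in $\mathbb R^m$ centered at
$$(\xi_i+5a,\ 5i+5Lb),\qquad 1\le i\le L,\ a\in\mathbb Z^{n-2},\ b\in\mathbb Z.$$
They form a periodic family, their doubles are disjoint, and each line parallel to the $t$-axis meets one of them.

Take a smooth periodic function which is positive on these balls and zero elsewhere, and divide it by its mean in $t$. Call the result $\gamma$. Then
$$p(\xi,t)=\int_0^t(\gamma(\xi,t')-1)\,dt'$$
is smooth and periodic, $|p|+|\nabla p|\le c$, and $\partial_tp=-1$ outside the balls.

Put $p_\delta(y)=\delta p(y/\delta)$, and denote the rescaled balls by $B(y_j,\delta)$. Let $\theta=\varepsilon^{n^2}/8$. Choose $\chi\in C_0^\infty(U)$ and $\zeta\in C_0^\infty(0,1)$ with values in $[0,1]$, equal to $1$ on $[\theta,1-\theta]^n$ and $[\theta,1-\theta]$, respectively. Below, $\delta<\theta/8$ is taken sufficiently small in terms of $A$, $\chi$ and $\zeta$.

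*A shear.* Set
$$\Theta(x)=x+\frac\tau\mu\,\chi(x)\,p_\delta(y)\,e_n.$$
For small $\delta$ we have $\partial_z\Theta_n\in[\frac12,2]$, so $\Theta$ is a diffeomorphism of $\overline U$ fixing $\partial U$. Since $A\Theta(x)=Ax+\tau\chi p_\delta e_n$, we also have $\|A\Theta'\|\le c\lambda_1$. Hence
$$K_O(A\Theta')\le cK_O(A)\quad\text{in }U.\tag{8.4}$$
At points of $(\theta,1-\theta)^n$ with $y\notin\bigcup B(y_j,\delta)$,
$$A\Theta'=\begin{pmatrix}\Lambda&0&0\\0&\mu&0\\\tau\nabla_\xi p_\delta&0&\mu\end{pmatrix}.$$
Because $\mu,\tau\le\lambda_{n-2}$, the inverse of this matrix has norm at most $c/\mu$. As $\mu^2\ge\lambda_1^{2-n}\det A$, at these points
$$K_I(A\Theta')\le c\,\mu^{-n}\det A\le c\,K_O(A)^{(n-2)/2}.\tag{8.5}$$

*An expansion of thin cylinders.* In each ball $B(y_j,2\delta)$ contained in $(0,1)^m$, let $g$ be the radial mapping whose piecewise affine profile takes $0,\varepsilon\delta,2\delta$ to $0,\delta,2\delta$. Let $g$ be the identity elsewhere, and put
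$$H(y,z)=\big((1-\zeta(z))y+\zeta(z)g(y),\ z\big).$$
In each horizontal section, the radial and tangential stretchings lie in $[\frac12,\frac1\varepsilon]$. Also $|\partial_zH-e_n|\le2\delta|\zeta'|\le1$. Thus $H$ is a bi-Lipschitz homeomorphism of $\overline U$ fixing $\partial U$, it is smooth outside finitely many cylindrical surfaces, and
$$K_O(H'),\ K_I(H')\le c\,\varepsilon^{-n}.\tag{8.6}$$

*The estimates.* Let $\Phi=\Theta\circ H$ and $U'=(2\theta,1-2\theta)^n$. Let $T$ be the set of points of $U'$ with $y\in\bigcup B(y_j,\varepsilon\delta)$. Let $Y$ be $T\cup(U\setminus\overline{U'})$ with the cylindrical surfaces removed.

Both $K_O$ and $K_I$ are submultiplicative, so (8.4) and (8.6) give (8.1). The mapping $H$ takes $U'\setminus T$ into the set where (8.5) holds, which gives (8.2).

On $T$ we have $H'=\operatorname{diag}(\varepsilon^{-1},\dots,\varepsilon^{-1},1)$, so $K_O(H')=\varepsilon^{-1}$. Moreover, $|T|\le\varepsilon^m$ and $|U\setminus U'|\le4n\theta$. Hence
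$$\int_YK_O(A\Phi')^s\le c\,(\varepsilon^{m-s}+\theta\varepsilon^{-ns})K_O(A)^s,$$
and (8.3) follows from the choice of $\theta$. ∎

*Proof of Theorem 8.1.* **Construction of $f_1$.** For $k\ge0$ put
$$a_k=4^{-k},\qquad b_k=2^{-k-1}\big(1+(k+1)^{-2n-1}\big).$$
For a word $\alpha=(\alpha_1,\dots,\alpha_k)$ with $\alpha_i\in\{-1,1\}^m$, let
$$y_\alpha=\tfrac12\sum a_{i-1}\alpha_i,\qquad\tilde y_\alpha=\tfrac12\sum b_{i-1}\alpha_i.$$
Let $C_\alpha$ and $\tilde C_\alpha$ be the closed cubes with these centers and half-sides $a_k$ and $b_k$. They define Cantor sets $C$ and $\tilde C$ in $[-1,1]^m$. The projections of $C$ onto the coordinate hyperplanes have measure zero, while $|\tilde C\cap\tilde C_\alpha|=2^{-mk}$.

The *frame* of generation $k\ge1$ around $C_\alpha$ is the set where $t=|y-y_\alpha|_\infty\in[a_k,2a_k]$. On it define
$$h(y)=\tilde y_\alpha+\rho_k(t)\,\frac{y-y_\alpha}t,\qquad d(y)=a_k+3(t-a_k),$$
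where $\rho_k$ is affine, $\rho_k(a_k)=b_k$ and $\rho_k(2a_k)=b_{k-1}/2$. These formulas agree on common boundaries. The mapping $h$ extends to a homeomorphism of $[-1,1]^m$ taking $C\cap C_\alpha$ onto $\tilde C\cap\tilde C_\alpha$. The function $d$ extends continuously by zero on $C$.

The frames of generation $k$ have total measure at most $c2^{-mk}$. On them $\rho_k/t\asymp2^k$ and $\rho_k'\asymp2^kk^{-2n-2}$. Almost everywhere, $h'=(\rho_k/t)(I-\Pi)+\rho_k'\Pi$, where $\Pi$ is a rank-one projection of norm at most $\sqrt m$. Therefore
$$\|h'\|\le c2^k,\qquad\|(h')^{-1}\|\le c,\qquad J_h\asymp2^{mk}k^{-2n-2}.$$

Next, set
$$O=\bigcup_{j\ge1}\bigcup_{i\in\mathbb Z}\Big(i2^{-j},\ \big(i+\tfrac1{4j^2}\big)2^{-j}\Big),\qquad\psi(z)=\int_0^z\chi_O.$$
The function $\psi$ is strictly increasing and $1$-Lipschitz. It maps the set $(0,1)\setminus O$, which has positive measure, to a null set.

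An interval of length $l\in[4^{-k},1]$ contains a dyadic interval of length $2^{-j}>l/4$ with $1\le j\le2k+1$. So $\psi$ increases on it by at least $cl/k^2$. Define
$$\Psi(y,z)=\int_0^1\psi(z+s\,d(y))\,ds,\qquad f_1(y,z)=(h(y),\Psi(y,z)).$$
Over the frames of generation $k$ we have $|\nabla_y\Psi|\le3$ and
$$\partial_z\Psi=\frac{\psi(z+d)-\psi(z)}d\in[ck^{-2},1].$$
Thus $f_1$ is a homeomorphism of $\overline D$. It is $C^1$ with positive Jacobian on an open set $Y_0\subset D$ of full measure which does not meet $C\times(0,1)$. Over the frames of generation $k$,
$$\|f_1'\|\le c2^k,\qquad\|(f_1')^{-1}\|\le ck^2,\qquad K_I\le c2^{mk}k^{-2},\qquad K_O\le c2^kk^{2n+4}.$$

Almost every line parallel to a coordinate axis misses $C\times[0,1]$, and $f_1$ is locally Lipschitz off this set. Summing over $k$, we find that $f_1\in W^{1,1}(D)$, $K_I\in L^1(D)$, and $K_O\in L^s(D)$ for all $s<m$. Also
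$$\int_D\varphi(|\nabla f_1|)\le c\sum_k2^{-mk}\varphi(c2^k),$$
which is finite if $\int_1^\infty\varphi(t)t^{-n}dt<\infty$. This proves (a).

**Construction of $f_2$.** Put $F_0=f_1$ and $\varepsilon_k=1/(k+2)$. Suppose that $F_k\in W^{1,1}(D)$ is a homeomorphism of $\overline D$ onto $f_1(\overline D)$ which is $C^1$ with positive Jacobian on an open set $Y_k$.

For each $x\in Y_k$, apply Lemma 8.1 with $A=F_k'(x)$ and $\varepsilon=\varepsilon_k$, and consider small homothetic copies of the resulting cube centered at $x$. By Vitali's theorem, almost all of $Y_k$ is covered by disjoint closed cubes $U_i\subset Y_k$ of this kind, with matrices $A_i$, such that
$$\operatorname{diam}U_i\le2^{-k},\qquad\operatorname{diam}F_k(U_i)\le2^{-k},\qquad\|F_k'A_i^{-1}-I\|\le\tfrac12\ \text{ on }U_i.$$
Let $\Phi_i$ be the rescaled mappings from the lemma, and let $Y_{k+1}$ be the union of the rescaled sets $Y$. Put $F_{k+1}=F_k\circ\Phi_i$ on $U_i$ and $F_{k+1}=F_k$ elsewhere. This is again a homeomorphism, and
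$$|F_{k+1}-F_k|\le2^{-k},\qquad|F_{k+1}^{-1}-F_k^{-1}|\le2^{-k}.$$
Hence $F_k$ converges uniformly to a homeomorphism $f_2$, which equals $f_1$ outside $Y_0$.

Fix $1\le s<m$ and put $I_k(s)=\int_{Y_k}K_O(F_k')^s$. On $U_i$ we have
$$F_{k+1}'=\big(F_k'(\Phi_i)A_i^{-1}\big)\,(A_i\Phi_i').$$
The first factor has dilatations at most $3^n$, and $K_O(A_i)\le3^nK_O(F_k')$ on $U_i$. Therefore (8.1)–(8.3) give
$$I_{k+1}(s)\le c\,\varepsilon_k^{m-s}I_k(s),$$
$$\int_{Y_k}K_O(F_{k+1}')^s+\int_{Y_k\setminus Y_{k+1}}K_I(F_{k+1}')^{\frac{2s}{n-2}}\le c\,\varepsilon_k^{-2n^2}I_k(s).\tag{8.7}$$
Since $I_0(s)<\infty$, the right-hand side of (8.7) tends to zero faster than any geometric sequence. In particular, $|Y_k|\to0$.

The difference $F_{k+1}-F_k$ is a sum of Lipschitz mappings supported in the cubes $U_i$. By the Schwarz inequality and the area formula, for $l=k,k+1$,
$$\int_{Y_k}\|F_l'\|^{n/2}\le|f_1(D)|^{1/2}\Big(\int_{Y_k}K_O(F_l')\Big)^{1/2}.$$
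By (8.7) with $s=1$, it follows that $F_{k+1}\in W^{1,1}(D)$ and $\sum\|F_{k+1}-F_k\|_{W^{1,1}}<\infty$.

Thus $f_2\in W^{1,1}(D)$ and $f_2'=F_{k+1}'$ a.e. on $Y_k\setminus Y_{k+1}$. These sets cover almost all of $D$, so $J_{f_2}>0$ a.e. Summing (8.7) over $k$ gives the required integrability of $K_O$ and $K_I$. Finally, Hölder's inequality applied to $\|f_2'\|^n=K_OJ_{f_2}$ gives $f_2\in W^{1,s}(D)$ for all $s<m$. This proves (b).

**Proof of (c).** Let $f$ be $f_1$ or $f_2$. In both cases
$$f(y,z)=(h(y),\psi(z))\qquad\text{for }y\in C.$$
On each vertical segment of $f(D)$ over $\tilde C$, the last coordinate of $f^{-1}$ is $\psi^{-1}$, which is not locally absolutely continuous. Since $|\tilde C|>0$, we get $f^{-1}\notin W^{1,1}_{\rm loc}$.

Suppose that (2.2) holds at all points of $D$ with some $Q\in L^1_{\rm loc}$. For large $k$ put $r=n4^{-k}$, and consider the points $x_0=(y_\alpha,z_0)$, where $\alpha$ has length $k$ and $z_0\in[\frac14,\frac34]\cap4r\mathbb Z$.

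The segments $\{y\}\times[z_0,z_0+2r]$, $y\in C\cap C_\alpha$, cross the ring $r<|x-x_0|<2r$. Their images are vertical segments of common length at most $2r$ over $\tilde C\cap\tilde C_\alpha$. The modulus of this family is at least $2^{-mk}(2r)^{1-n}$. Hence (2.2) with $\eta=1/r$ yields
$$\int_{B(x_0,2r)}Q\ge c\,r\,2^{-mk}.$$
The number of these balls is comparable to $2^{mk}/r$. They have bounded overlap and lie in a fixed compact subset of $D$. So the integral of $Q$ over their union is bounded below by a positive constant. But the measure of the union is at most $c2^{mk}r^m=c2^{-mk}$, which tends to zero. This contradicts the absolute continuity of the integral. ∎

**Remark 8.1.** Our conditions are exact in the convex Orlicz scale for the derivative and in the power scale for the dilatations. We have not determined the exact logarithmic refinement of (1.4), and we have not treated mappings with branching.
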